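\documentclass[10pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,titlesec}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\Symm}{Symm}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGSp}{PGSp}

\titleformat{\section}[hang]{\normalfont\filright\large}{\thesection. }{0pt}{\upshape\bfseries}
\titleformat{\subsection}[hang]{\itshape}{\thesubsection \ - }{0pt}{}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

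\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title{A short proof of the large image theorem for generic automorphic representations of $\GSp(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the residual Galois representations attached to a genuine, globally generic, cohomological cuspidal representation of $\GSp(4)$ have large image at all but finitely many primes. This contains the density one theorem of Dieulefait and Zenteno. We replace the residual images by a single group in characteristic zero, their ultraproduct. No irreducibility theorem for Galois representations and no classification of subgroups of finite symplectic groups is used.
\end{abstract}

\section*{Introduction}

A newform of weight at least $2$ without complex multiplication has large residual images: at all but finitely many primes, the projective image is $\PSL(2,F)$ or $\PGL(2,F)$ for a finite field $F$. This is the outcome of work of Serre, Swinnerton-Dyer, Momose and Ribet (see \cite{Ri85}).

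Now let $\pi$ be a globally generic cuspidal automorphic representation of $\GSp(4,\A)$ of cohomological weight, neither CAP nor endoscopic. Call a prime ``exceptional'' if the projective residual image there is not a group $\PSp(4,F)$ or $\PGSp(4,F)$. Extending \cite{Di02}, Dieulefait and Zenteno \cite[Theorem 3.1]{DZ} proved that the exceptional primes have density zero, unless $\pi$ comes from a symmetric cube or an automorphic induction. They go through the maximal subgroups of $\GSp(4,\F_{\ell^r})$, first classified by Mitchell \cite{Mi14}. For the reducible ones they quote irreducibility theorems \cite{CG13,BLGGT}, and for the symmetric cube they use Serre's conjecture. Weiss \cite{We22} proved residual irreducibility at all but finitely many primes, and with it the same case analysis shows that the exceptional set is finite. Hui \cite{Hua,Hub} treats more general compatible systems by means of algebraic envelopes and potential automorphy.

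In this paper we prove the finiteness of the exceptional set (Theorem \ref{main}) more directly. If that set were infinite, the ultraproduct of the corresponding images would be a subgroup of $\GSp(4)$ over a field of characteristic zero. Its Lie algebra shows that it is reducible, induced, a symmetric cube, or Zariski dense modulo scalars. The first three cases contradict the hypotheses on $\pi$. In the last one, counting the values of a polynomial map shows that the residual images were large.

Thus Mitchell's classification gives way to two short arguments, proved in full in Section \ref{groups}. Irreducibility is proved along the way, and we need neither the Ramanujan conjecture nor a list of the possible actions of tame inertia. By normalizing the symmetric cube as $\det^{-1}\otimes\Symm^3$ we also avoid lifting projective representations, and one lemma covers both uses of Serre's conjecture. That conjecture, now a theorem, remains a deep input, as it is in \cite{DZ}. We do not revisit the construction in \cite{DZ} of representations with no exceptional primes.

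The individual tools have earlier sources. Excluding residual constituents by bounds on Frobenius eigenvalues and by Serre's conjecture is the method of \cite{Di02}; the use of the Jacquet--Shalika bound comes from \cite{We22}, and the pigeonhole argument on newforms from \cite[\S4]{Se87}. The induced and symmetric cube cases end as in \cite{DZ}. Our normalization is the adjoint cube of \cite{KS02}, and a related control of Serre weights through local subquotients appears in \cite[Lemma 3.7]{BCZ}. The counting argument is due to Nori \cite{No87} and Gabber, and we follow the sketch for prime fields in \cite[\S2]{Br14}. Descent to the trace field of the adjoint representation is in the spirit of \cite{Wf84,LP11}, where far more general results are proved. Ultraproducts have been applied to finite linear groups in \cite{HP95,BGT}, and to mod $\ell$ Galois representations in \cite{CHT} and \cite[Appendix A]{XY}. Our contribution is the short route through these ideas.

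\subsection*{Notation}
We write $\A$ for the adeles of $\Q$ and view $\overline{\Q}$ inside $\C$. The letter $\ell$ denotes the residue characteristic of a prime $\lambda$, and $I_\ell\subset G_{\Q_\ell}\subset G_\Q$ are inertia and decomposition groups. Frobenius elements are arithmetic. The cyclotomic character $\chi_\ell$ has Hodge--Tate weight $1$, and $\chi$ is its reduction. If $\tau$ is an automorphic representation of $\GL(n,\A)$ unramified at $p$, then $t_p(\tau)$ is its Satake class in $\GL(n,\C)$. The image in $\PGSp(4)$ of a subgroup $G$ of $\GSp(4)$ is $G^{proj}$.

\section{Automorphic representations and Galois representations}\label{known}

This section states the arithmetic results that we quote. Fix a globally generic cuspidal automorphic representation $\pi$ of $\GSp(4,\A)$, neither CAP nor endoscopic, with $\pi_\infty$ in the discrete series and of cohomological weight $(m_1,m_2)$, where $m_1\geq m_2\geq 0$. Its unitary normalization transfers to a unitary cuspidal representation $\Pi$ of $\GL(4,\A)$ \cite{AS06,GT11}. Put
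\[
w=m_1+m_2+3,\qquad H=\{0,\ m_2+1,\ m_1+2,\ w\}.
\]
The four elements of $H$ are distinct. The Galois representations of $\pi$ are given by \cite{Wr05}, \cite{So10} and \cite[Theorem 3.1]{Mok}. Some sources use their duals, which have the same projective images.

\begin{theo}\label{exist}
There are a number field $E\subset\C$, an integer $N\geq1$, a Dirichlet character $\varepsilon$ modulo $N$ with values in $E$, and for each prime $\lambda$ of $E$ a continuous semisimple representation $\rho_\lambda:G_\Q\to\GSp(4,\overline{E}_\lambda)$, with the following properties.
\begin{enumerate}
\item If $p\nmid N\ell$, then $\rho_\lambda$ and $\Pi$ are unramified at $p$, and $\rho_\lambda(\Frob_p)$ has characteristic polynomial $P_p(X)=\det(X-p^{w/2}t_p(\Pi))\in E[X]$.
\item The similitude character of $\rho_\lambda$ is $\varepsilon\chi_\ell^w$, and it is odd.
\item The prime-to-$\ell$ conductor of $\rho_\lambda$ divides $N$.
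\item If $\ell\nmid N$, then $\rho_\lambda|_{G_{\Q_\ell}}$ is crystalline with Hodge--Tate weights $H$.
\end{enumerate}
\end{theo}

At $\ell$ we need the following standard properties of the Fontaine--Laffaille functor \cite{FL82}; see also \cite[\S1.1]{DFG} and \cite[\S2.3]{GHLS}.

\begin{theo}\label{FL}
Let $\ell\geq5$. Each Fontaine--Laffaille representation $U$ of $G_{\Q_\ell}$ over $\overline{\F}_\ell$ has a multiset $\wt(U)$ of $\dim U$ integer weights in $[0,\ell-2]$, depending only on its isomorphism class. Moreover:
\begin{enumerate}
\item The reduction of a stable lattice in a crystalline representation with Hodge--Tate weights in $[0,\ell-2]$ is Fontaine--Laffaille, with those weights.
\item Subquotients of $U$ are Fontaine--Laffaille, and $\wt$ is additive in exact sequences.
\item $\det U|_{I_\ell}=\chi^j$, where $j$ is the sum of the weights of $U$.
\item If $\psi$ is a character of $G_{\Q_\ell}$ with $\psi|_{I_\ell}=\chi^j$, then $U\otimes\psi$ (resp.\ $U^\vee\otimes\psi$) is Fontaine--Laffaille with weights $j+\wt(U)$ (resp.\ $j-\wt(U)$), provided these lie in $[0,\ell-2]$.
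\item If $\wt(U)=\{0,b\}$ with $b>0$, then $U$ has Serre weight $b+1$ in the sense of \cite[\S2]{Se87}.
\end{enumerate}
\end{theo}

In (v), the restriction $U|_{I_\ell}$ is either the sum of the $b$-th powers of the two fundamental characters of level $2$, or an extension of $1$ by $\chi^b$, and $U$ is finite flat if $b=1$. Serre's recipe gives $b+1$ in each case.

\begin{theo}[Serre's conjecture, \cite{KW,Ki09}]\label{serre}
For $\ell\geq5$, a continuous odd irreducible representation $\sigma:G_\Q\to\GL(2,\overline{\F}_\ell)$ arises from a newform whose weight is the Serre weight of $\sigma$ and whose level is the prime-to-$\ell$ conductor of $\sigma$.
\end{theo}

In the last statement, (i) is \cite[I, Corollary 2.5]{JS81}. The other items are strong multiplicity one for isobaric representations \cite[II, Theorem 4.4]{JS81}, combined in (iii) with \cite[Chapter 3, Theorem 4.2]{AC89} and in (iv) with the existence of the symmetric cube lift \cite{KS02}.

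\begin{theo}\label{aut}
Let $\tau,\tau'$ be unitary cuspidal representations of $\GL(2,\A)$, and let $\eta$ be a Dirichlet character of order $2$.
\begin{enumerate}
\item Every eigenvalue $\alpha$ of $t_p(\Pi)$ satisfies $p^{-1/2}<|\alpha|<p^{1/2}$.
\item The equality $t_p(\Pi)=t_p(\tau)\oplus t_p(\tau')$ fails for infinitely many $p$.
\item If $t_p(\Pi)=\eta(p)t_p(\Pi)$ for all but finitely many $p$, then $\Pi$ is automorphically induced from a quadratic field.
\item If $t_p(\Pi)=\det(t_p(\tau))^{-1}\Symm^3t_p(\tau)$ for all but finitely many $p$, then $\Pi$ is a character twist of $\Symm^3\tau$.
\end{enumerate}
\end{theo}

\section{Subgroups of $\GSp(4)$}\label{groups}

Define a homomorphism $S:\GL(2)\to\GL(4)$ by
\[
S(g)=\det(g)^{-1}\Symm^3(g).
\]
It satisfies $S(zg)=zS(g)$ for scalars $z$. The reason for this normalization is the following lemma.

\begin{lemm}\label{cube}
Let $k$ be algebraically closed of characteristic not $2$, and let $D\subset\GL(2,k)$ be a group of upper triangular matrices or a group of monomial matrices. Then the standard representation of $D$ is a subquotient of $S|_D$. In particular, $S$ is injective on $\GL(2,k)$.
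\end{lemm}

\begin{proof}
Let $x,y$ be the standard basis. In the triangular case, use the basis $2x^2y,\ xy^2$ of $\langle x^3,x^2y,xy^2\rangle/\langle x^3\rangle$. In the monomial case, use the basis $x^2y,\ -xy^2$ of $\langle x^2y,xy^2\rangle$. In both cases the matrix of $S(g)$ is $g$. Injectivity follows because every matrix is conjugate to a triangular one.
\end{proof}

\begin{lemm}\label{zero}
Let $K$ be algebraically closed of characteristic zero, and let $\Gamma\subset\GSp(4,K)$ be a subgroup with $\Gamma^{proj}$ infinite. Then one of the following holds:
\begin{enumerate}
\item $\Gamma$ acts reducibly on $V=K^4$;
\item $\Gamma$ permutes transitively two complementary planes of $V$;
\item in a suitable basis of $V$, every element of $\Gamma$ is of the form $S(g)$ and has similitude factor $\det g$;
\item $\Gamma^{proj}$ is Zariski dense in $\PGSp(4,K)$.
\end{enumerate}
\end{lemm}

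\begin{proof}
Assume that (i) and (iv) fail. The Lie algebra $\h$ of the Zariski closure of $\Gamma^{proj}$ is a nonzero proper subalgebra of $\mathfrak{sp}(4,K)$ normalized by $\Gamma$. The sum of the simple $\h$-submodules of $V$ is $\Gamma$-stable, so $V$ is semisimple over $\h$. The group $\Gamma$ permutes the isotypic components transitively, so there are one, two or four of them. If there are two, (ii) holds. If there are four, self-duality shows that they are weight lines $V_{\pm a},V_{\pm b}$, and (ii) holds for $V_a\oplus V_{-a}$ and $V_b\oplus V_{-b}$.

Otherwise $V=U\otimes M$, with $U$ a simple $\h$-module and $M$ a trivial one. Being an irreducible subalgebra of $\mathfrak{sl}(U)$, the algebra $\h$ is semisimple, and $\dim U$ is $2$ or $4$. If $\dim U=2$, then $\h=\mathfrak{sl}(U)$, and the form on $V$ is the product of the alternating form on $U$ and a nondegenerate symmetric form on $M$. The two isotropic lines of $M$ give the only two $\h$-stable isotropic planes of $V$, so (ii) holds again.

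Let $\dim U=4$. As $\h$ has rank at most $2$ and dimension less than $10$, it is $\mathfrak{sl}_2$, $\mathfrak{sl}_2\times\mathfrak{sl}_2$ or $\mathfrak{sl}_3$. The last has no simple module of dimension $4$, and the only faithful one for the second is orthogonal, hence not symplectic. So $\h=\mathfrak{sl}_2$, $V=\Symm^3K^2$ and $\Symm^3\SL(2,K)\subset\Sp(V)$. All automorphisms of $\mathfrak{sl}_2$ are inner. By Schur's lemma, every element of $\Gamma$ is therefore $z\Symm^3(g)=S(zg)$ with $z\in K^\times$ and $g\in\SL(2,K)$. Its similitude factor is $z^2=\det(zg)$.
\end{proof}

The next result will bring us back from case (iv) to finite fields.

\begin{prop}\label{count}
Let $r\geq1$, let $\ell>2(60r)^{10r}$ be a prime, and put $k=\overline{\F}_\ell$ and $\g=\mathfrak{sp}(4,k)$. Let $G\subset\PGSp(4,k)$ be a finite group of order divisible by $\ell$. Assume that $G$ acts irreducibly on $\g$, with traces in a field of degree at most $r$ over $\F_\ell$. Then $G$ is conjugate to $\PSp(4,F)$ or $\PGSp(4,F)$ for a finite field $F\subset k$.
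\end{prop}

\begin{proof}
We identify $\PGSp(4,k)$ with $\Aut(\g)$ \cite{St61}. First we find $F$. Let $A$ be the $\F_\ell$-span of $G$ in $\End_k(\g)$. By Burnside's theorem, $A$ spans $\End_k(\g)$ over $k$. Hence the finite ring $A$ has no nonzero nilpotent ideal, and its centre is a field $F$ of scalars. By Wedderburn's theorems $A$ is a matrix algebra over $F$. Thus $A\otimes_Fk=\End_k(\g)$ and $A\cong M_{10}(F)$. Every element of $F$ is the trace of an element of $A$, so $[F:\F_\ell]\leq r$.

Consider the Lie algebra over $F$
\[
L=\{Y\in\g:\ \ad Y\in A\}.
\]
It is $G$-stable, hence an $A$-submodule of $\g$. The map $L\otimes_Fk\to\g$ is injective because $A\otimes_Fk=\End_k(\g)$. An element $u\in G$ of order $\ell$ is the image of a unipotent element $\exp X$ of $\Sp(4,k)$, with $0\neq X\in\g$ and $X^4=0$. Then $(\ad X)^7=0$ and $u=\exp(\ad X)$, so $\ad X=\log u\in A$ and $X\in L$. A nonzero $M_{10}(F)$-module has dimension at least $10$ over $F$. Therefore $L$ is a simple $A$-module and an $F$-form of $\g$. The Frobenius maps of $\g$ defined by $L$ and by $\mathfrak{sp}(4,F)$ differ by an element of the connected group $\PGSp(4,k)$, so they are conjugate by Lang's theorem. After conjugation we have $L=\mathfrak{sp}(4,F)$ and $G\subset\Aut(L)=\PGSp(4,F)$.

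Now we count. Let $d=10[F:\F_\ell]\leq10r$. Since $L=AX$, it has an $\F_\ell$-basis $X_1,\dots,X_d$ of $G$-translates of $X$. The elements $u_i=\exp(\ad X_i)$ lie in $G$. Choose an $\F_\ell$-linear map $\beta:A\to\F_\ell^d$ sending the $\ad X_i$ to the standard basis, and define $f:\F_\ell^d\to\F_\ell^d$ by
\[
f(t_1,\dots,t_d)=\beta(u_1^{t_1}\cdots u_d^{t_d}),\qquad u_i^{t}=\sum_{j=0}^6\frac{t^j(\ad X_i)^j}{j!}.
\]
This is a polynomial map of degree at most $6d$ whose Jacobian matrix at $0$ is the identity. Its Jacobian determinant is thus a nonzero polynomial of degree at most $6d^2$, and vanishes at no more than $6d^2\ell^{d-1}\leq\ell^d/2$ points of $\F_\ell^d$. Each remaining point is isolated in its geometric fibre, and by B\'ezout's theorem a fibre has at most $(6d)^d$ isolated points. As $|\PGSp(4,F)|<|F|^{10}=\ell^d$, we get
\[
|G|\ \geq\ |f(\F_\ell^d)|\ \geq\ \frac{\ell^d}{2(6d)^d}\ >\ \frac{|\PGSp(4,F)|}{\ell}.
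\]
So $G$ has fewer than $\ell$ cosets in $\PGSp(4,F)$. Every element of order $\ell$ fixes each coset, and hence lies in $G$. In particular $G$ contains the images of the transvections. These generate $\PSp(4,F)$, which has index $2$ in $\PGSp(4,F)$.
\end{proof}

\section{Large residual images}

Let $k_\lambda$ be the residue field of $\overline{E}_\lambda$, an algebraic closure of $\F_\ell$. As usual, we conjugate the compact image of $\rho_\lambda$ into the integral points of $\GSp(4)$ and reduce. This gives
\[
\overline{\rho}_\lambda:G_\Q\to\GSp(4,k_\lambda).
\]
Write $V_\lambda$ for its space, $G_\lambda$ for its image, and $\nu_\lambda=\overline{\varepsilon}\chi^w$ for its similitude character.

We call $\lambda$ \emph{exceptional} unless $G_\lambda^{proj}$ is conjugate to $\PSp(4,F)$ or $\PGSp(4,F)$ for some finite field $F\subset k_\lambda$. At a non-exceptional prime $\overline{\rho}_\lambda$ is irreducible, so it agrees with the semisimplified reduction. Following \cite{DZ}, we call $\pi$ \emph{genuine} if $\Pi$ is neither an automorphic induction nor a symmetric cube lift from $\GL(2)$. Lifts are understood up to a character twist, as they must be, since twisting does not change projective images.

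\begin{theo}\label{main}
Let $\pi$ be as in Section \ref{known}. If $\pi$ is genuine, then only finitely many primes $\lambda$ are exceptional. In particular, the exceptional primes have density zero.
\end{theo}

Suppose to the contrary that there is an infinite set $\Lambda$ of exceptional primes. We may assume that $\ell\nmid N$ and $\ell>2w+2$ for all $\lambda\in\Lambda$. Then $V_\lambda|_{G_{\Q_\ell}}$ is Fontaine--Laffaille with weights $H$.

\subsection{Passage to characteristic zero}

Fix a nonprincipal ultrafilter $\mathcal{U}$ on $\Lambda$. We say that a property holds for \emph{most} $\lambda$ if it holds on a member of $\mathcal{U}$. A function of $\lambda$ with finitely many values is constant for most $\lambda$. Put
\[
K=\prod_{\mathcal{U}}k_\lambda,\qquad \Gamma=\prod_{\mathcal{U}}G_\lambda\subset\GSp(4,K).
\]
By \L o\'s's theorem, a first-order statement holds for $(K,\Gamma)$ if and only if it holds for most $(k_\lambda,G_\lambda)$. In particular, $K$ is algebraically closed of characteristic zero. Conditions (i), (ii) and (iii) of Lemma \ref{zero} are first-order, and so is irreducibility on $\mathfrak{sp}(4)$.

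For each $\lambda$ fix an $E$-embedding $\overline{\Q}\to\overline{E}_\lambda$. An algebraic number is integral at all but finitely many $\lambda$, so reduction defines a field embedding $\overline{\Q}\to K$. Thus two algebraic numbers which are congruent for most $\lambda$ are equal.

The group $\Gamma^{proj}$ is infinite. Indeed, suppose that it has finite order $n$. For $p\nmid N$, the element $(\overline{\rho}_\lambda(\Frob_p))_\lambda$ of $\Gamma$ has characteristic polynomial $P_p$, so the ratios of the roots of $P_p$ are $n$-th roots of unity. Fix one $\lambda\in\Lambda$. By Chebotarev's theorem, the trace of the semisimple representation $\rho_\lambda\otimes\rho_\lambda^\vee$ takes finitely many values. It therefore equals $16$ on an open normal subgroup, which then acts trivially. This is impossible, since $w\neq0$ is a Hodge--Tate weight of $\rho_\lambda\otimes\rho_\lambda^\vee$.

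Hence Lemma \ref{zero} applies to $\Gamma$. After one more lemma, we exclude its four cases in turn.

\subsection{Two-dimensional representations}\label{two}

A representation of $G_\Q$ over $k_\lambda$ of dimension at most $2$ which factors through $G_\lambda$ has prime-to-$\ell$ conductor dividing $N^4$. Indeed, it is unramified outside $N\ell$. If $p^n$ exactly divides $N$, with $n\geq1$, then the Swan conductor of $\rho_\lambda$ at $p$, which is the sum of its ramification breaks, is at most $n$. So the ramification groups of upper index greater than $n$ have trivial image in $G_\lambda$, and the conductor exponent in question is at most $2(n+1)\leq4n$.

\begin{lemm}\label{modular}
Suppose that for most $\lambda$ we have an irreducible representation $\sigma_\lambda:G_\Q\to\GL(2,k_\lambda)$ which factors through $G_\lambda$, has determinant $\nu_\lambda$, and whose restriction to $G_{\Q_\ell}$ is a subquotient of $V_\lambda|_{G_{\Q_\ell}}$. Then there is a unitary cuspidal representation $\tau$ of $\GL(2,\A)$ such that, for most $\lambda$ and all $p\nmid N\ell$, the eigenvalues of $\sigma_\lambda(\Frob_p)$ are the reductions of those of $p^{w/2}t_p(\tau)$.
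\end{lemm}

\begin{proof}
By Theorem \ref{FL}, the weights of $\sigma_\lambda$ are two distinct elements $a<a+b$ of $H$. Comparing determinants on $I_\ell$ gives $2a+b\equiv w\pmod{\ell-1}$, so $2a+b=w$. The representation $\sigma_\lambda\otimes\chi^{-a}$ is odd and irreducible, of Serre weight $b+1\leq w+1$ and conductor dividing $N^4$. By Theorem \ref{serre} it arises from a newform $f$ of weight $b+1$ and level dividing $N^4$. After a Galois conjugation of $f$, it does so through our fixed embedding $\overline{\Q}\to\overline{E}_\lambda$. There are finitely many possible pairs $(a,f)$, so one pair serves for most $\lambda$. Let $\tau$ be the unitary representation attached to $f$. The eigenvalues of $\sigma_\lambda(\Frob_p)$ are then the reductions of those of $p^{a+b/2}t_p(\tau)=p^{w/2}t_p(\tau)$.
\end{proof}

\subsection{Reducible case}

Suppose first that, for most $\lambda$, there is a nonzero stable isotropic subspace $W\subset V_\lambda$. Its dimension $d\in\{1,2\}$ and the sum $j$ of its weights are constant for most $\lambda$. The character $\chi^{-j}\det W$ is unramified at $\ell$ and has conductor dividing $N^4$. Fix a prime $p\equiv1\pmod{N^4}$. Then $\Frob_p$ has determinant $p^j$ on $W$ for most $\lambda$, so $p^j$ is a product of $d$ roots of $P_p$. Theorem \ref{aut}(i) gives $|2j-dw|<d$, which forces $2j=dw$. For both values of $d$, this says that $\wt(W)=w-\wt(W)$. But $w-\wt(W)$ is the set of weights of
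\[
V_\lambda/W^\perp\cong W^\vee\otimes\nu_\lambda.
\]
Since $W\subset W^\perp$, some weight occurs twice in $H$, a contradiction.

So for most $\lambda$ there is no such subspace, and in particular no stable line. Suppose that $\Gamma$ is reducible. For most $\lambda$ there is then a proper nonzero stable subspace $W\subset V_\lambda$. Its radical is stable and isotropic, hence zero. Thus $V_\lambda=W\oplus W^\perp$ is a sum of two nondegenerate planes, both irreducible with determinant $\nu_\lambda$. Lemma \ref{modular} gives $\tau$ and $\tau'$ with $t_p(\Pi)=t_p(\tau)\oplus t_p(\tau')$ for all $p\nmid N$, contrary to Theorem \ref{aut}(ii). Hence $\Gamma$ is irreducible, and so is $V_\lambda$ for most $\lambda$.

\subsection{Induced case}

In case (ii) of Lemma \ref{zero}, the action on the two planes defines, for most $\lambda$, a character $\eta_\lambda$ of $G_\lambda$ of order $2$. The map equal to $1$ on one plane and to $-1$ on the other is an isomorphism $V_\lambda\cong V_\lambda\otimes\eta_\lambda$. If $\eta_\lambda$ were ramified at $\ell$, its restriction to $I_\ell$ would be $\chi^{(\ell-1)/2}$. As $\ell>2w+2$, Theorem \ref{FL}(iv) would give $H=H+(\ell-1)/2$, which is absurd. So $\eta_\lambda$ has conductor dividing $N^4$, and equals a fixed character $\eta$ for most $\lambda$. It follows that $t_p(\Pi)=\eta(p)t_p(\Pi)$ for all $p\nmid N$. By Theorem \ref{aut}(iii), $\pi$ is not genuine.

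\subsection{Symmetric cube case}

In case (iii), the injectivity of $S$ lets us write $\overline{\rho}_\lambda\cong S\circ\sigma_\lambda$ for most $\lambda$, where $\sigma_\lambda:G_\Q\to\GL(2,k_\lambda)$ factors through $G_\lambda$ and has determinant $\nu_\lambda$. It is irreducible because $V_\lambda$ is. A two-dimensional representation of $G_{\Q_\ell}$ over $\overline{\F}_\ell$ is reducible or induced from the unramified quadratic extension, so its image is triangular or monomial in a suitable basis. By Lemma \ref{cube}, $\sigma_\lambda|_{G_{\Q_\ell}}$ is a subquotient of $V_\lambda|_{G_{\Q_\ell}}$. Lemma \ref{modular} now gives $\tau$ with
\[
p^{w/2}t_p(\Pi)=S\big(p^{w/2}t_p(\tau)\big)=p^{w/2}S\big(t_p(\tau)\big)
\]
for all $p\nmid N$. By Theorem \ref{aut}(iv), $\pi$ is not genuine.

\subsection{Conclusion}

Only case (iv) remains, so $\Gamma^{proj}$ is Zariski dense in $\PGSp(4,K)$. We check that $G_\lambda^{proj}$ satisfies the hypotheses of Proposition \ref{count} for most $\lambda$, with $r=[E:\Q]$.

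By density, $\Gamma^{proj}$ acts irreducibly on $\mathfrak{sp}(4,K)$, so $G_\lambda^{proj}$ acts irreducibly on $\mathfrak{sp}(4,k_\lambda)$ for most $\lambda$. This representation is $\Symm^2V_\lambda\otimes\nu_\lambda^{-1}$. By Theorem \ref{exist} and Chebotarev's theorem, its traces lie in $\mathcal{O}_E/\lambda$.

Suppose that $\ell\nmid|G_\lambda^{proj}|$ for most $\lambda$. By Jordan's theorem, a finite subgroup of $\GL(10,k_\lambda)$ of order prime to $\ell$ has an abelian normal subgroup of index bounded by an absolute constant (see \cite[\S2]{Br14}). So there is an $n\geq1$ such that $x^ny^n=y^nx^n$ holds identically in most $G_\lambda^{proj}$. This identity passes to $\Gamma^{proj}$ and then to $\PGSp(4,K)$, where it fails for two non-commuting unipotent elements. Hence $\ell$ divides $|G_\lambda^{proj}|$ for most $\lambda$.

Proposition \ref{count} now shows that most $\lambda\in\Lambda$ are not exceptional. This contradicts the choice of $\Lambda$ and proves Theorem \ref{main}. \qed

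\begin{thebibliography}{99}
\small

\bibitem{AC89} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton, 1989.

\bibitem{AS06} M. Asgari and F. Shahidi, Generic transfer from GSp(4) to GL(4), \emph{Compos. Math.} 142 (2006), 541--550.

\bibitem{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, Potential automorphy and change of weight, \emph{Ann. of Math.} 179 (2014), 501--609.

\bibitem{BCZ} M. Bocardo-Gaspar, M. Castro and A. Zenteno, Large residual images of six-dimensional essentially self-dual automorphic Galois representations of level one, arXiv:2612.45858.

\bibitem{Br14} E. Breuillard, Approximate subgroups and super-strong approximation, arXiv:1407.3158.

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, Approximate subgroups of linear groups, \emph{Geom. Funct. Anal.} 21 (2011), 774--819.

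\bibitem{CHT} A. Cadoret, C. Y. Hui and A. Tamagawa, Geometric monodromy -- semisimplicity and maximality, \emph{Ann. of Math.} 186 (2017), 205--236.

\bibitem{CG13} F. Calegari and T. Gee, Irreducibility of automorphic Galois representations of GL($n$), $n$ at most 5, \emph{Ann. Inst. Fourier} 63 (2013), 1881--1912.

\bibitem{DFG} F. Diamond, M. Flach and L. Guo, The Tamagawa number conjecture of adjoint motives of modular forms, \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 663--727.

\bibitem{Di02} L. Dieulefait, On the images of the Galois representations attached to genus 2 Siegel modular forms, \emph{J. reine angew. Math.} 553 (2002), 183--200.

\bibitem{DZ} L. Dieulefait and A. Zenteno, On the images of the Galois representations attached to generic automorphic representations of GSp(4), \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 20 (2020), 635--655. We refer to the version arXiv:1605.08020.

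\bibitem{FL82} J.-M. Fontaine and G. Laffaille, Construction de repr\'esentations $p$-adiques, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 547--608.

\bibitem{GT11} W. T. Gan and S. Takeda, The local Langlands conjecture for GSp(4), \emph{Ann. of Math.} 173 (2011), 1841--1882.

\bibitem{GHLS} T. Gee, F. Herzig, T. Liu and D. Savitt, Potentially crystalline lifts of certain prescribed types, \emph{Doc. Math.} 22 (2017), 397--422.

\bibitem{HP95} E. Hrushovski and A. Pillay, Definable subgroups of algebraic groups over finite fields, \emph{J. reine angew. Math.} 462 (1995), 69--91.

\bibitem{Hua} C. Y. Hui, Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations, arXiv:2208.04002.

\bibitem{Hub} C. Y. Hui, Monodromy of four dimensional irreducible compatible systems of $\Q$, arXiv:2208.04004.

\bibitem{JS81} H. Jacquet and J. Shalika, On Euler products and the classification of automorphic representations I, II, \emph{Amer. J. Math.} 103 (1981), 499--558 and 777--815.

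\bibitem{KW} C. Khare and J.-P. Wintenberger, Serre's modularity conjecture I, II, \emph{Invent. Math.} 178 (2009), 485--504 and 505--586.

\bibitem{KS02} H. Kim and F. Shahidi, Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$, \emph{Ann. of Math.} 155 (2002), 837--893.

\bibitem{Ki09} M. Kisin, Modularity of 2-adic Barsotti--Tate representations, \emph{Invent. Math.} 178 (2009), 587--634.

\bibitem{LP11} M. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} 24 (2011), 1105--1158.

\bibitem{Mi14} H. H. Mitchell, The subgroups of the quaternary abelian linear group, \emph{Trans. Amer. Math. Soc.} 15 (1914), 379--396.

\bibitem{Mok} C. P. Mok, Galois representations attached to automorphic forms on $\GL_2$ over CM fields, \emph{Compos. Math.} 150 (2014), 523--567.

\bibitem{No87} M. Nori, On subgroups of $\GL_n(\F_p)$, \emph{Invent. Math.} 88 (1987), 257--275.

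\bibitem{Ri85} K. Ribet, On $\ell$-adic representations attached to modular forms II, \emph{Glasgow Math. J.} 27 (1985), 185--194.

\bibitem{Se87} J.-P. Serre, Sur les repr\'esentations modulaires de degr\'e 2 de $\mathrm{Gal}(\overline{\Q}/\Q)$, \emph{Duke Math. J.} 54 (1987), 179--230.

\bibitem{So10} C. Sorensen, Galois representations attached to Hilbert--Siegel modular forms, \emph{Doc. Math.} 15 (2010), 623--670.

\bibitem{St61} R. Steinberg, Automorphisms of classical Lie algebras, \emph{Pacific J. Math.} 11 (1961), 1119--1129.

\bibitem{Wf84} B. Weisfeiler, Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups, \emph{Ann. of Math.} 120 (1984), 271--315.

\bibitem{We22} A. Weiss, On the images of Galois representations attached to low weight Siegel modular forms, \emph{J. London Math. Soc.} 106 (2022); arXiv:1802.08537.

\bibitem{Wr05} R. Weissauer, Four dimensional Galois representations, \emph{Ast\'erisque} 302 (2005), 67--150.

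\bibitem{XY} J. Xie and Z. Yang, Faltings' isogeny theorem via equidistribution, arXiv:2609.10302.

\end{thebibliography}

\end{document}
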